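# Non-Perturbative Vacuum Structure of the Twisted $O(N)$ Model on $M^{D-1}\otimes S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $O(N)$ $\phi^4$ model on $M^{D-1}\otimes S^1$, $D\ge4$, is studied with an arbitrary twist and a lattice cutoff, without expanding in the coupling. If at least one field is periodic, every twisted field is proved to be massive at all couplings, masses and radii. In such models the twisted condensates indicated by the one-loop masses at small twist angles do not exist, and neither does the sequence of phases conjectured from them. For every twist the phase boundary is located with an error uniform in the radius, both at weak coupling and at large finite $N$ with any 't Hooft coupling. This proves that shrinking the circle can break a symmetry. For $D\ge5$ a re-entrant behavior is found, in which translational invariance is broken, restored and broken again.

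## 1 INTRODUCTION

A scalar field on a circle may return to itself only up to an internal rotation. The radius then controls which symmetries are broken [1], and a condensate of a twisted field breaks the translations of the circle [2]. The classical vacua of the twisted $O(N)$ $\phi^4$ model were classified in Ref. [3]. Hatanaka, Matsumoto, Ohnishi and Sakamoto [4] added the one-loop masses and found that these can restore or break a symmetry at small radius.

That analysis leaves three questions open.

- For twist angles below about $\lambda/8\pi^2$, a twisted field becomes lighter at one loop than a periodic one. Ref. [4] conjectured that several species then condense in turn as the radius changes, while noting that its approximation could not decide this.
- The loop expansion fails close to any critical radius in $D=4$, so the transitions were inferred rather than proved.
- No conclusion was reached where vertex corrections are large.

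Here we disprove the conjecture, at every coupling, for all models that contain a periodic field. For arbitrary twists we prove bounds on the phase boundary from both sides. At large $N$ they remain sharp when the vertex corrections exceed the tree vertex. They also show that multiple critical radii do occur, through a different mechanism.

The closest non-perturbative results known to us concern other situations. Twisted sigma models have been treated by the $N=\infty$ saddle point [5]. For the untwisted theory on $\mathbb Z^4$, Bauerschmidt, Brydges and Slade [6] obtained the critical mass for all $N$ with an error $O(\lambda^2)$. This is smaller than our error, but their work covers neither a circle nor the broken phase. Mass gaps at large finite $N$ were proved for untwisted models by Kupiainen [7] and, in two dimensions, by Delgadino and Smith [8]. Lees and Taggi [9] proved that transverse correlations decay exponentially in an external field. In our first theorem there is no external field, and the decay comes from interference between winding numbers.

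Section 2 defines the model and states the results. Section 3 determines which fields can condense. Sections 4 and 5 treat the broken and symmetric phases, and Sec. 6 applies the results to three twists. Section 7 lists what remains open. The Appendices contain the technical estimates.

## 2 GENERAL SETTING AND RESULTS

We work on a Euclidean lattice $\Lambda$ of unit spacing, with sites $z=(x,y)$. Here $x\in\mathbb Z_K^d$, with $d=D-1\ge3$ and $K$ even, and $y=0,\dots,L-1$, with $L=2\pi R\ge3$. The $L$ sites over one $x$ form a *ring*. The field $\phi_z\in\mathbb R^N$ obeys $\phi(x,y+L)=U\phi(x,y)$ with $U\in O(N)$. Its weight is $e^{-S}$, where

$$S=\tfrac12\big(\phi,(-\Delta_U+m^2)\phi\big)+\frac\lambda8\sum_z(\phi_z^2)^2,\qquad\lambda>0, \tag{1}$$

and $\Delta_U$ is the nearest-neighbor Laplacian with this boundary condition. The limit $K\to\infty$ is always taken first, and $o(1)$ refers to it. Constants $c$ may change from line to line. Unless stated otherwise they depend only on $D$.

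Split $\mathbb R^N$ into sectors $V_l$ of dimension $N_l\ge1$, on which $U$ has the eigenvalues $e^{\pm2\pi i\alpha_l}$, with

$$0\le\alpha_1<\dots<\alpha_M\le\tfrac12 .$$

Only the sectors actually present are listed, so a periodic field exists precisely when $\alpha_1=0$. The internal symmetry $H$ has a factor $O(N_l)$ for $\alpha_l=0,\frac12$, and a factor $U(N_l/2)$ otherwise. In the latter case we regard $V_l$ as a complex space on which $U=e^{2\pi i\alpha_l}$.

The eigenvalues of $-\Delta_U$ are $\hat p^2+\kappa(n+\alpha_l)$, with $n=0,\dots,L-1$ and multiplicity $N_l$, where

$$\hat p^2=\sum_{i=1}^d4\sin^2\frac{p_i}2,\qquad\kappa(\theta)=4\sin^2\frac{\pi\theta}L .$$

Put

$$\kappa_1=\kappa(\alpha_1),\qquad\Omega_l=\kappa(\alpha_l)-\kappa_1,\qquad A=-\Delta_U-\kappa_1\ge0,\qquad r=m^2+\kappa_1 .$$

The gradient and Hessian of the action are

$$\eta\equiv\nabla S=A\phi+v\phi,\qquad S''=A+r+X, \tag{2}$$

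with the on-site quantities $v_z=r+\frac\lambda2\phi_z^2$ and $X_z=\frac\lambda2\phi_z^2\,\mathbf 1+\lambda\phi_z\phi_z^T$.

The loop integrals we need are

$$J(s)=\int_{[-\pi,\pi]^d}\frac{d^dp}{(2\pi)^d}\frac1{\hat p^2+s},\qquad I_l(s)=\frac1L\sum_nJ\big(\kappa(n+\alpha_l)-\kappa_1+s\big).$$

Since $d\ge3$, we have for $s,s'\ge0$

$$J(s)\le J(0)<\infty,\qquad|J'(s)|\le cs^{-1/2},\qquad|J(s)-J(s')|\le c|s-s'|^{1/2}. \tag{3}$$

Define

$$\mathcal M^2=m^2+\kappa_1+\frac\lambda2\sum_l(N_l+2\delta_{l1})\,I_l(0). \tag{4}$$

This is the one-loop squared mass of the lowest mode, with the loop evaluated where that mode is massless.

The order parameter is $\bar\phi(y)=K^{-d}\sum_x\phi(x,y)$, with $\|\bar\phi\|^2=L^{-1}\sum_y|\bar\phi(y)|^2$. A *vacuum profile* is a point in the support of a limiting distribution of $\bar\phi$ as $K\to\infty$.

We call the model *broken* if $\liminf_K\langle\|\bar\phi\|^2\rangle>0$. We call it *symmetric* if the connected correlations of all local polynomials decay exponentially, uniformly in large $K$. Every infinite-volume limit is then a clustering state invariant under $H$ and translations.

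**Theorem 1.** *Let $\alpha_1=0$, and let $\sigma$ be a periodic component of $\phi$. For every $\lambda$, $m^2$ and $L$ there are $C_1,\mu>0$, independent of $K$, such that each twisted sector $l\ge2$ satisfies*

$$\big\|\langle\phi^{(l)}_z\phi^{(l)T}_{z'}\rangle\big\|\le\min\big\{\langle\sigma_z\sigma_{z'}\rangle,\ C_1e^{-\mu|x-x'|}\big\}. \tag{5}$$

*In particular, no vacuum profile has a twisted component.*

**Theorem 2.** *Let $\alpha_1<\frac12$, and let $\kappa'>\kappa_1$ be the least $\kappa(n+\alpha_l)$ with $(n,l)\ne(0,1)$. If $m^2>-\kappa'$, then at any coupling every vacuum profile is exactly*

$$\bar\phi(y)=e^{2\pi i\alpha_1y/L}\varphi,\qquad\varphi\in V_1. \tag{6}$$

**Theorem 3.** *For all $L$ and $U$, the model is*

*(a) broken if $\mathcal M^2\le-cN\lambda^{4/3}$, with $c=c(D)$;*

*(b) symmetric if $\mathcal M^2\ge c\lambda^{9/8}$, with $c=c(D,N)$;*

*(c) symmetric if $N\lambda\le g$ and $\mathcal M^2\ge cN^{-1/7}$, with $c=c(D,g)$.*

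The quantum term in Eq. (4) is of order $N\lambda$. The window left undecided by Theorem 3 is negligible in comparison in two limits: $\lambda\to0$ at fixed $N$, and $N\to\infty$ at any fixed $g=N\lambda$.

## 3 WHICH FIELDS CAN CONDENSE

We first prove Theorem 1. Define

$$q_0(s)=e^{-(D+m^2/2)s-\lambda s^2/8},\qquad q_n(s)=\int_0^\infty\frac{t^{n-1}}{(n-1)!}\,q_0(s+2t)\,dt\quad(n\ge1).$$

For a nearest-neighbor walk $\omega$, let $n_u(\omega)$ be its number of visits to the site $u$. Let $w(\omega)$ be its net number of steps from $y=L-1$ to $y=0$. The random-walk representation of Brydges, Fröhlich and Spencer [10], with holonomies included as in Ref. [11], reads

$$\langle\phi_z\phi_{z'}^T\rangle=\sum_{\omega:z\to z'}U^{w(\omega)}\langle P_\omega\rangle,\qquad P_\omega=\prod_u\frac{q_{n_u(\omega)}(\phi_u^2)}{q_0(\phi_u^2)}>0. \tag{7}$$

There is also a constant $c_0=c_0(N,m^2,\lambda)$ such that

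$$\langle\phi_u^2\rangle\le c_0,\qquad\Big\langle e^{\sum_ub_u\phi_u^2}\Big\rangle\le e^{c_0\sum_ub_u}\quad\text{for }0\le b_u\le2. \tag{8}$$

Both statements are derived in Appendix A.

All sectors share the positive weights in Eq. (7). The left side of Eq. (5) equals $|\sum_\omega e^{2\pi i\alpha_lw}\langle P_\omega\rangle|$, while

$$\sum_\omega\langle P_\omega\rangle=\langle\sigma_z\sigma_{z'}\rangle\le c_0 .$$

This gives the first bound in Eq. (5), by the familiar reasoning behind diamagnetic and mass inequalities [12]. That bound alone would still allow a twisted field to condense together with $\sigma$. To exclude this we show that the phases cancel.

**Summing over laps.** A *lap* consists of $L$ consecutive steps in the $+y$ direction. Call a walk *reduced* if it never begins a lap at its first arrival in a ring, the starting time counting as an arrival.

Every walk $\omega$ arises from a unique reduced walk $\bar\omega$ by inserting $j_x\ge0$ laps at the first arrival in each visited ring $x$. Indeed, if $\omega$ makes exactly $k$ consecutive $+y$ steps on that arrival, then $j_x=\lfloor k/L\rfloor$. The insertion adds $j_x$ to $w$, adds $j_x$ to every $n_u$ in that ring, and leaves the other rings unchanged.

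For fixed $\phi$ and $\bar\omega$, the sum over the $j_x$ therefore factorizes. The ring $x$ reduces its modulus by the factor

$$\vartheta_x=\frac{\big|\sum_{j\ge0}e^{2\pi i\alpha_lj}a_j\big|}{\sum_{j\ge0}a_j},\qquad a_j=\prod_{u\in\text{ring }x}q_{n_u(\bar\omega)+j}(\phi_u^2).$$

Hence

$$\big\|\langle\phi^{(l)}_z\phi^{(l)T}_{z'}\rangle\big\|\le\sum_\omega\Big\langle P_\omega\prod_{x\ \text{visited}}\vartheta_x\Big\rangle. \tag{9}$$

Since $a_0,a_1>0$ and $e^{2\pi i\alpha_l}\ne1$, we have $\vartheta_x<1$. The series converge locally uniformly in $\phi$ by Appendix A, so $\vartheta_x$ is continuous.

Call a site *heavy* if $n_u(\omega)+\phi_u^2>Q$. Because $n_u(\bar\omega)\le n_u(\omega)$, compactness gives $\vartheta_x\le\vartheta(Q)<1$ on every visited ring without a heavy site.

**Heavy sites are rare.** Construct $\tilde q_n$ from $\tilde q_0(s)=e^sq_0(s)$ in the same way as $q_n$ from $q_0$. Then $\tilde q_n(s)/q_n(s)\ge e^s$.

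For $n\ge1$ this ratio is the mean of $e^{s+2t}$ under the density proportional to $t^{n-1}q_0(s+2t)$. As $n\to\infty$ with $s$ bounded, the mass of any interval $[0,t_0]$ tends to zero, as one sees by comparing it with $[t_0+1,t_0+2]$. Thus $\tilde q_n/q_n\ge1/\varepsilon(Q)$ on heavy sites, where $\varepsilon(Q)\to0$ as $Q\to\infty$.

Now apply the walk expansion with $\tilde q_0$ in place of $q_0$ on a set $Y$ of sites. With $|\sigma_z\sigma_{z'}|\le e^{(\phi_z^2+\phi_{z'}^2)/2}$ and Eq. (8), this gives

$$\sum_\omega\big\langle P_\omega\mathbf 1[\text{all of }Y\text{ heavy}]\big\rangle\le\varepsilon^{|Y|}\Big\langle\sigma_z\sigma_{z'}e^{\sum_{u\in Y}\phi_u^2}\Big\rangle\le e^{c_0}(e^{c_0}\varepsilon)^{|Y|}. \tag{10}$$

**Counting.** Let $\ell=|x-x'|$ be the graph distance. The rings visited by $\omega$ include a self-avoiding chain of $\ell$ adjacent rings starting at $x$. One possibility is that at least $\ell/2$ of them contain no heavy site. Otherwise there is a set $Y$ of at least $\ell/2$ heavy sites along the chain, at most one in each ring. There are at most $[2d(L+1)]^\ell$ such sets.

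For $e^{c_0}\varepsilon\le1$, the right side of Eq. (9) is therefore at most

$$c_0\,\vartheta(Q)^{\ell/2}+e^{c_0}[2d(L+1)]^\ell\big(e^{c_0}\varepsilon(Q)\big)^{\ell/2}.$$

For large fixed $Q$ both terms decay exponentially. This proves Theorem 1.

**The shape of the condensate.** For Theorem 2 we use the Brascamp–Lieb inequality [13]: if an action has Hessian at least $\beta>0$, every unit linear functional has variance at most $1/\beta$.

Write $\phi=\phi^\parallel+\phi^\perp$, where $\phi^\parallel$ is the orthogonal projection on fields of the form $e^{2\pi i\alpha_1y/L}\varphi(x)$ with $\varphi(x)\in V_1$. The quartic term is convex. At fixed $\phi^\parallel$, the action therefore has Hessian at least $m^2+\kappa'$ in $\phi^\perp$.

Two symmetries of $S$ leave every $\phi^\parallel$ fixed. One is the shift $y\to y+1$ followed by multiplication by $e^{-2\pi i\alpha_1/L}$ on $V_1$. The other is the sign change of all sectors $l\ge2$. No nonzero $\phi^\perp$ is fixed by both, so the conditional mean of $\phi^\perp$ vanishes. Consequently

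$$\langle\|\bar\phi^\perp\|^2\rangle\le\frac{N}{K^d(m^2+\kappa')}\longrightarrow0 ,$$

which proves Theorem 2.

A profile (6) with $\varphi\ne0$ reduces the first factor of $H$ to $O(N_1-1)$ or $U(N_1/2-1)$. If $\alpha_1>0$ it also breaks the translations of the circle.

## 4 THE BROKEN PHASE

We use the infrared bound of Fröhlich, Simon and Spencer [14]. It applies to vector spins on an even torus $\mathbb Z_K^d$ with the action $\frac12\sum_{\langle xx'\rangle}|\Phi_x-\Phi_{x'}|^2$ and any common, rapidly decaying single-site weight. It states that every normalized Fourier mode with $p\ne0$ has mean square at most $1/\hat p^2$.

We take a whole ring as one spin, so that the twist belongs to the single-site weight. The resulting bound ignores the Kaluza–Klein masses, and we recover them from a sum rule.

By symmetry, $\langle\phi_z\phi_z^T\rangle$ is independent of $z$ and equals a number $\gamma_l$ on each $V_l$. Thus $\langle S''\rangle=A+\tau_l$ on sector $l$, where

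$$\tau_l=\langle v\rangle+\lambda\gamma_l .$$

Choose a real orthonormal basis of common eigenvectors of $A$ and the $x$-Laplacian, each lying in one sector. Label them by $i$, with eigenvalues $a_i$ and $\hat p_i^2$ and sector $l(i)$. Integration by parts gives

$$\langle\phi_i\eta_i\rangle=1,\qquad\langle\eta_i^2\rangle=a_i+\tau_{l(i)}\equiv\beta_i .$$

Hence $\beta_i>0$, and the Schwarz inequality gives

$$E_i\equiv\langle\phi_i^2\rangle-1/\beta_i\ge0 .$$

Positivity of $\beta_i$ at $p=0$ implies

$$\tau_l>-\Omega_l,\qquad\tau_1>0,\qquad\beta_i\ge\hat p_i^2. \tag{11}$$

Summing $\langle\phi_i\eta_i\rangle=1$ over $i$ gives $\sum_i1=\sum_ia_i\langle\phi_i^2\rangle+|\Lambda|\langle v_z\phi_z^2\rangle$. It follows that

$$\frac1{|\Lambda|}\sum_i\beta_iE_i=\sum_lN_l\tau_l\gamma_l-\langle v_z\phi_z^2\rangle=\lambda\sum_lN_l\gamma_l^2-\frac\lambda2\,\mathrm{Var}(\phi_z^2)\le\lambda\sum_lN_l\gamma_l^2. \tag{12}$$

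Suppose the model is not broken, so that $\langle\|\bar\phi\|^2\rangle\to0$ along some sequence of $K$. The modes with $p=0$ then contribute $o(1)$ to $\gamma_l$, and the infrared bound gives $\gamma_l\le J(0)+o(1)$.

Let $E^{(l)}$ be $|\Lambda|^{-1}\sum E_i$ taken over the modes of sector $l$ with $p\ne0$. We use the infrared bound for $\hat p^2\le\delta^2$, and Eqs. (11) and (12) for $\hat p^2>\delta^2$. With $\delta=\lambda^{1/3}$ this gives

$$\sum_lE^{(l)}\le cN\delta+cN\lambda/\delta^2+o(1)\le cN\lambda^{1/3}+o(1). \tag{13}$$

The Riemann sums over $p\ne0$ converge to $J(s)$ uniformly in $s\ge0$. Therefore

$$\gamma_l=I_l(\tau_l)+E^{(l)}/N_l+o(1).$$

Moreover $\tau_l\ge\tau_1-\lambda\gamma_1>-c\lambda$. Since $J$ is decreasing, Eq. (3) gives

$$I_l(\tau_l)\le I_l(0)+c\min(1,\lambda^{1/2})\le I_l(0)+c\lambda^{1/3}.$$

Inserting these bounds in $\tau_1>0$, we find

$$0<r+\frac\lambda2\sum_l(N_l+2\delta_{l1})\gamma_l\le\mathcal M^2+cN\lambda^{4/3}+o(1).$$

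This is impossible under the hypothesis of Theorem 3(a) with a larger constant, which proves that statement.

## 5 THE SYMMETRIC PHASE

For $r<0$ the action is not convex. We show that the fluctuations make up for this in the operator that governs correlations.

Let $\mathcal W$ act on vector fields $f=(f_z(\phi))$ on configuration space, with the quadratic form

$$\sum_z\langle|\nabla f_z|^2\rangle+\langle(f,S''f)\rangle .$$

Smooth fields of compact support form a core. If $\mathcal W\ge\mu^2>0$, the Helffer–Sjöstrand formula [15] states that

$$\mathrm{Cov}(F_1,F_2)=\langle(\nabla F_1,\mathcal W^{-1}\nabla F_2)\rangle .$$

Exponential decay follows by the Combes–Thomas argument [16]. Let $\theta(z)$ be the distance from the support of $F_2$. Conjugation by $e^{a\theta}$ affects only the hopping terms of $\mathcal W$, and lowers its symmetric part by at most $2D(\cosh a-1)$. Choosing this quantity equal to $\mu^2/2$ gives

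$$|\mathrm{Cov}(F_1,F_2)|\le\frac2{\mu^2}\,e^{-a\,\mathrm{dist}}\langle|\nabla F_1|^2\rangle^{1/2}\langle|\nabla F_2|^2\rangle^{1/2},$$

where dist is the distance between the supports. For local polynomials the last two factors are bounded by Eq. (8). It thus suffices to bound $\mathcal W$ from below uniformly in large $K$.

If $r>0$, then $\mathcal W\ge r$. We assume $r\le0$ from now on.

Let $\psi(\phi)\in\mathbb R^N$ be smooth, of compact support, and normalized by $\langle|\psi|^2\rangle=1$. Write

$$\mathcal E=\langle|\nabla\psi|^2\rangle,\qquad\langle F\rangle_\psi=\langle|\psi|^2F\rangle .$$

Let $\Omega$ be the matrix equal to $\Omega_l$ on $V_l$. Since $A\ge\Omega$, we have $\mathcal W\ge\mu^2$ provided that, for all $z$ and $\psi$,

$$\mathcal E+r+\langle\psi\cdot(\Omega+X_z)\psi\rangle\ge\mu^2. \tag{14}$$

A test function can try to violate this by concentrating where $\phi_z$ is small. The next two estimates, proved in Appendix B, show that doing so costs too much $\mathcal E$.

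Put $C=(A+s)^{-1}$ and

$$h(s)=r+\frac\lambda2\sum_lN_lI_l(s).$$

For $0<s\le s_0$ and every site $z$, with $c=c(D,s_0)$,

$$\langle(v_z-s)^2\rangle_\psi\le cs^{-3/2}\big[(h(s)-s)^2+N\lambda^2\big]+\frac{2\lambda}s\,\mathcal E+o(1). \tag{15}$$

The $o(1)$ does not depend on $\psi$.

Next put $B=\mathrm{tr}\,(C^2)_{zz}$. If $\chi(\phi)\in\mathbb R^N$ satisfies $|\chi|\le|\psi|$ and $|\nabla\chi|\le|\nabla\psi|$, then

$$\langle(\chi\cdot\phi_z)^2\rangle\ge\langle\chi\cdot C_{zz}\chi\rangle-\tfrac32B\lambda\max_{z'}\langle\phi_{z'}^2\rangle_\psi-2\sqrt{B\mathcal E\langle\phi_z^2\rangle_\psi}-B\mathcal E. \tag{16}$$

**Weak coupling.** Here constants may depend on $N$. Assume $\mathcal M^2\ge c_1\lambda^{9/8}$ with $c_1$ large. Together with $r\le0$, this forces $\mathcal M^2\le c\lambda$, $|r|\le c\lambda$ and $\lambda\le1$.

We prove Eq. (14) with $\mu^2=\mathcal M^2/2$. Its left side is at least $\mathcal E+r+\frac\lambda2\langle\phi_z^2\rangle_\psi$. We may therefore assume that $\mathcal E\le c\lambda$ and $\langle\phi_z^2\rangle_\psi\le c$.

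Apply Eq. (15) with $s=\lambda$, for which $|h(s)-s|\le c\lambda$. This gives $\lambda\langle\phi_{z'}^2\rangle_\psi\le c\lambda^{1/4}$ at every site $z'$.

Then apply Eq. (16) with $s=\lambda^{1/4}$. By Eq. (3), for large $K$ we have $B\le c\lambda^{-1/8}$ and $C_{zz}\ge I_l(0)-c\lambda^{1/8}$ on $V_l$. All the error terms in Eq. (16) are $O(\lambda^{1/8})$.

We now use

$$\psi\cdot X_z\psi=\frac\lambda2\sum_{a,b}(\psi^b\phi_z^a)^2+\lambda(\psi\cdot\phi_z)^2 .$$

For the last term take $\chi=\psi$. For the others take $\chi$ equal to $\psi^b$ times the $a$-th unit vector. The left side of Eq. (14) is then at least

$$h(0)+\min_l\,[\Omega_l+\lambda I_l(0)]-c\lambda^{9/8}. \tag{17}$$

It remains to compare the sectors. We have

$$\Omega_l=4\sin\frac{\pi(\alpha_l-\alpha_1)}L\,\sin\frac{\pi(\alpha_l+\alpha_1)}L\ge\frac{16(\alpha_l-\alpha_1)^2}{L^2},\qquad\Big|\frac{d\kappa}{d\theta}\Big|\le\frac{4\pi}L .$$

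Equation (3) then gives $|I_l(0)-I_1(0)|\le c\,\Omega_l^{1/4}$, and hence

$$\Omega_l+\lambda I_l(0)\ge\lambda I_1(0)-c\lambda^{4/3}.$$

So the expression (17) is at least $\mathcal M^2-c\lambda^{9/8}\ge\mathcal M^2/2$. This proves Theorem 3(b).

**Large $N$.** Here constants may depend on $g$. Assume $\mathcal M^2\ge c_1N^{-1/7}$ with $c_1$ large. Then $|r|\le c$ and

$$\mathcal M^2/2\le\mathcal M^2-\lambda I_1(0)=h(0)\le c .$$

Since $h$ is decreasing, the gap equation $h(s)=s$ has a solution with $0<s\le c$. By Eq. (3), $h(0)\le s+c\sqrt s\le c\sqrt s$. Hence $s\ge(c_1/c)^2N^{-2/7}$.

We prove Eq. (14) with $\mu^2=s/2$, and may assume $\mathcal E\le c$. For large $c_1$ and $K$, Eq. (15) gives

$$\langle(v_z-s)^2\rangle_\psi\le cs^{-3/2}/N+o(1)\le s^2/4 .$$

Thus $\langle v_z\rangle_\psi\ge s/2$. Since $r+X_z\ge v_z$, Eq. (14) follows. This proves Theorem 3(c).

## 6 CRITICAL RADII

To apply Theorem 3 we need the dependence of $\mathcal M^2$ on the radius. Let $G$ be the Green function of $-\Delta$ on $\mathbb Z^D$. It satisfies [17]

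$$G(z)=a_D|z|^{2-D}+O(|z|^{-D}),\qquad a_D=\frac{\Gamma(D/2-1)}{4\pi^{D/2}} .$$

By Eq. (3), dropping $\kappa_1$ from $I_l(0)$ changes it by $O(\alpha_1/L)$. The method of images turns what remains into $\sum_{w\in\mathbb Z}\cos(2\pi w\alpha_l)\,G(0,wL)$. With $m_R^2=m^2+\frac\lambda2(N+2)G(0)$, we obtain

$$\mathcal M^2=m_R^2+\kappa_1+\frac{\lambda\,b(U)}{L^{D-2}}+O\Big(N\lambda\big(L^{-D}+\alpha_1/L\big)\Big), \tag{18}$$

where

$$b(U)=a_D\sum_{w\ge1}\frac{\mathrm{tr}\,U^w+2\cos2\pi w\alpha_1}{w^{D-2}} .$$

Below, $L_c$ is a large fixed even integer, $t=L/L_c$, and $\mathcal R(\alpha)$ is the plane rotation by $2\pi\alpha$.

### (1) $U=\mathbf 1_{N_1}\oplus(-\mathbf 1_{N-N_1})$ with $N_1\ge1$

Here

$$b=a_D\,\zeta(D-2)\big[N_1+2-(1-2^{3-D})(N-N_1)\big].$$

Suppose $b<0$, and choose the positive value $m_R^2=\lambda|b|L_c^{2-D}$. For fixed $\epsilon>0$, uniformly in $t\ge\epsilon$,

$$\mathcal M^2=\lambda|b|L_c^{2-D}\big[1-t^{2-D}+O(L_c^{-2})\big].$$

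Take $L_c$ large and then $\lambda$ small. By Theorem 3, the model is symmetric for all $t\ge1+\epsilon$ and broken for $\epsilon\le t\le1-\epsilon$. By Theorem 2, the condensate in this range is constant and breaks $O(N_1)$ to $O(N_1-1)$.

In $D=4$, the condition $b<0$ reads $N>3N_1+4$, and $L_c$ corresponds to

$$R^2=\frac{(N-3N_1-4)\lambda}{192\pi^2m_R^2}.$$

This proves the transition predicted at one loop in Ref. [4].

The same symmetric and broken ranges hold if we instead fix $N_1$ and any $g=N\lambda$, and take $N$ large. The condensate is then in $V_1$ by Theorem 1. We may choose $g\gg L_c^{D-4}$, where the vertex correction $N\lambda^2/L^{D-4}$ is much larger than $\lambda$. So the transition persists where the expansion in $\lambda$ fails.

### (2) $U=1\oplus\mathcal R(\alpha)\oplus(-\mathbf 1_{N-3})$ in $D=4$

Take $N\ge14$ and $0<\alpha<\lambda/(8\pi^2+\lambda)$, with $\lambda$ small. The one-loop masses of Ref. [4] make the slightly twisted pair the lightest field at small radius, with a negative squared mass. They thus indicate a helical vacuum.

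As $\alpha\to0$, $b$ tends to $a_4\zeta(2)[5-(N-3)/2]<0$. Theorem 3 is uniform in $U$, so a broken phase does appear at small radius, as in example (1). But by Theorem 1 the condensate is the single periodic field, and the twisted pair stays massive.

The one-loop ordering comes from the term $-\lambda\alpha/(8\pi^2R^2)$, produced by a mode of mass $\alpha/R$. This term exceeds the classical $\alpha^2/R^2$ only when the three-dimensional loop parameter $\lambda/(8\pi^2\alpha)$ exceeds one.

### (3) $U=\mathcal R(\alpha)\oplus(-\mathbf 1_{N-2})$ in $D\ge5$

For $N\ge8$, the limit of $b$ as $\alpha\to0$ is

$$b_0=a_D\,\zeta(D-2)\big[4-(1-2^{3-D})(N-2)\big]<0 .$$

Choose

$$(2\pi\alpha)^2=2\lambda|b_0|L_c^{4-D},\qquad m_R^2=-\tfrac12\lambda|b_0|L_c^{2-D}.$$

As $\lambda\to0$, Eq. (18) gives, uniformly in $t\ge\frac12$,

$$\frac{\mathcal M^2}{\lambda|b_0|L_c^{2-D}}\longrightarrow-\frac12+\frac2{t^2}-\frac1{t^{D-2}}+O(L_c^{-2}).$$

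The explicit terms sum to at most $-\frac12$ at $t=\frac12$, to $\frac12$ at $t=1$, and to at most $-\frac5{18}$ for $t\ge3$. For large $L_c$ and small $\lambda$, the model is therefore

- broken for all $L\ge3L_c$,
- symmetric at $L=L_c$,
- broken at $L=L_c/2$.

No field is periodic, so any nonzero profile depends on $y$. At $L=3L_c$ and $L=L_c/2$ it is the helix (6), by Theorem 2.

One theory thus has at least two critical radii. The classical twist energy restores translational invariance, and the fluctuations of the antiperiodic fields break it again.

## 7 DISCUSSIONS

In the presence of a periodic field, the twisted fields never condense, whatever the coupling. For every twist, the equation $\mathcal M^2=0$ gives the phase boundary asymptotically at weak coupling and at large $N$.

These results have the following limits.

- They are proved at finite cutoff. Theorem 3 resolves the radius-dependent quantum term only if $\lambda^{1/8}L^{D-2}$, or $N^{-1/7}L^{D-2}$ at fixed $g$, is small. We make no claim about removing the cutoff at fixed $\lambda$ and $N$.
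- We have not shown that the undecided window in Theorem 3 contains a single transition, and we have not computed the size of the condensate. The exponents are probably not optimal.
- Theorem 1 concerns the elementary fields, and does not exclude condensates of composite operators.
- Without a periodic field, we identify the condensate only in the range of Theorem 2. In particular, for $U=-\mathbf 1_N$ we locate the transition but do not prove the pattern $O(N)\to O(N-2)$ of Refs. [3, 4].

The natural next question is whether only the least twisted sector can condense at every coupling when $\alpha_1>0$. Our argument does not decide this, because the total weight of the walks is then no longer a correlation function of the model.

## APPENDIX A: THE WALK EXPANSION AND THE MOMENT BOUND

Write $e^{-S}=e^{(\phi,T\phi)/2}\prod_uq_0(\phi_u^2)$, where $T=\Delta_U+2D$ is the hopping matrix. The definition of $q_n$ gives $\phi\,q_n(\phi^2)=-\nabla_\phi\,q_{n+1}(\phi^2)$. Integration by parts at $z$ therefore yields

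$$\int d\phi\,\phi_z\phi_{z'}^T\,e^{(\phi,T\phi)/2}\prod_uq_{n_u}=\int d\phi\,\big[\delta_{zz'}\mathbf 1+(T\phi)_z\phi_{z'}^T\big]e^{(\phi,T\phi)/2}\prod_uq_{n_u+\delta_{uz}} .$$

Iterating this identity generates the walks in Eq. (7). The product of the hopping matrices along a walk is $U^{w(\omega)}$.

For convergence, note that

$$q_0(s+2t)/q_0(s)\le e^{-(2D+m^2)t-\lambda t^2/2}\le c_be^{-bt}$$

for every $b>0$. Thus $q_n\le c_bb^{-n}q_0$. Taking $b>2D$ shows that, in finite volume, the series converges absolutely and the remainder tends to zero. The argument also allows a site-dependent mass.

For Eq. (8), allow site-dependent masses $m_u^2\ge m^2-4$, and let $u$ maximize $\langle\phi_u^2\rangle$. By the Schwarz inequality, $\langle\phi_u\cdot(-\Delta_U\phi)_u\rangle\ge0$. Hence

$$N=\langle\phi_u\cdot\eta_u\rangle\ge(m^2-4)\langle\phi_u^2\rangle+\frac\lambda2\langle\phi_u^2\rangle^2 ,$$

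so $\langle\phi_u^2\rangle\le c_0$ for all such masses.

The derivative of $\log\langle e^{t\sum_ub_u\phi_u^2}\rangle$ with respect to $t\in[0,1]$ is $\sum_ub_u\langle\phi_u^2\rangle$, evaluated with the masses $m^2-2tb_u$. Integrating over $t$ gives Eq. (8).

## APPENDIX B: ESTIMATES FOR TEST FUNCTIONS

For a vector field $\xi(\phi)$, put $\Xi=(\xi,\eta)-\mathrm{div}\,\xi$. Integration by parts gives

$$\langle F\,\Xi\rangle=\langle\xi\cdot\nabla F\rangle,\qquad\langle\Xi^2\rangle=\langle(\xi,S''\xi)\rangle+\sum_{i,j}\langle\partial_i\xi_j\,\partial_j\xi_i\rangle. \tag{19}$$

**A weight function.** For $0<s\le s_0$ and any site $z_0$, there is a function $\rho$ on $\Lambda$ with

$$0<\rho\le1,\qquad\rho_{z_0}=1,\qquad\sum_z\rho_z\le cs^{-3/2},\qquad(\rho f,(A+s)f)\ge\frac s2(\rho f,f) \tag{20}$$

for all fields $f$.

To construct it, note that each bond, after parallel transport, satisfies

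$$(\rho f-\rho'f')\cdot(f-f')=\tfrac12(\rho+\rho')|f-f'|^2+\tfrac12(\rho-\rho')(|f|^2-|f'|^2).$$

Summing over bonds gives $(\rho f,-\Delta_Uf)\ge\frac12\sum_z(-\Delta\rho)_z|f_z|^2$, where $\Delta$ is the periodic scalar Laplacian.

If $\kappa_1\le s/4$, let $\rho$ be proportional to $(-\Delta+s/2)^{-1}\delta_{z_0}$. This kernel is positive and has total sum $2/s$. It is largest at $z_0$, where it is at least $(4D+s/2)^{-1}$. Also $-\Delta\rho\ge-s\rho/2$, and Eq. (20) follows.

If $\kappa_1>s/4$, then $L\le2\pi s^{-1/2}$. Use the same construction in the $x$ directions only, with $\rho$ constant on rings. The $y$ part of $A$ is nonnegative and commutes with $\rho$, and $\sum\rho\le cL/s$. Equation (20) again follows.

**Derivation of Eq. (15).** Put $u_z=v_z-s$, so that $\eta=(A+s)\phi+u\phi$. Take $\xi=C\rho u\phi$. Then

$$(\xi,\eta)=\sum_z\rho_zu_z\phi_z^2+(\xi,u\phi),\qquad\mathrm{div}\,\xi=\sum_z\rho_z\big(u_z\,\mathrm{tr}\,C_{zz}+\lambda\,\phi_z\cdot C_{zz}\phi_z\big).$$

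With $f=\xi/\rho$, Eq. (20) gives

$$(\xi,u\phi)=(\rho f,(A+s)f)\ge\frac s2|\xi|^2 .$$

The first identity in Eq. (19), with $F=|\psi|^2$, gives

$$\langle\Xi\rangle_\psi\le\frac s2\langle|\xi|^2\rangle_\psi+\frac2s\,\mathcal E .$$

The terms in $|\xi|^2$ cancel. Define $t=r+\frac\lambda2\mathrm{tr}\,C_{zz}-s=h(s)-s+o(1)$, so that $\frac\lambda2(\phi_z^2-\mathrm{tr}\,C_{zz})=u_z-t$. After multiplying by $\lambda/2$ we have

$$\sum_z\rho_z\Big\langle u_z(u_z-t)-\frac{\lambda^2}2\,\phi_z\cdot C_{zz}\phi_z\Big\rangle_\psi\le\frac\lambda s\,\mathcal E .$$

For large $K$ we have $\|C_{zz}\|\le J(0)+1$, and therefore

$$\frac{\lambda^2}2\,\phi_z\cdot C_{zz}\phi_z\le c\lambda(u_z-t+cN\lambda).$$

The quantity in the bracket is thus at least $\frac12u_z^2-c(t^2+N\lambda^2)$. Keeping only the term $z=z_0$ of $\sum_z\rho_zu_z^2$, and using $\sum\rho\le cs^{-3/2}$, gives Eq. (15).

**Derivation of Eq. (16).** Take $F=\chi\cdot\phi_z$ and $\xi_{z'}=C_{z'z}\chi$, and use

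$$\langle F^2\rangle\ge2\langle F\,\Xi\rangle-\langle\Xi^2\rangle .$$

Since $B$ is the sum over $z'$ of the squared Hilbert–Schmidt norms of $C_{z'z}$, we have $|\xi|^2\le B|\chi|^2$ and $|\nabla\xi|^2\le B|\nabla\chi|^2$. The first identity in Eq. (19) then gives

$$\langle F\,\Xi\rangle=\langle\chi\cdot C_{zz}\chi\rangle+\langle\phi_z\cdot(\xi\cdot\nabla)\chi\rangle\ge\langle\chi\cdot C_{zz}\chi\rangle-\sqrt{B\mathcal E\langle\phi_z^2\rangle_\psi}\,.$$

Because $r\le0$, we have $S''\le C^{-1}+X$. Also $X_{z'}\le\frac32\lambda\phi_{z'}^2$. The second identity in Eq. (19) gives

$$\langle\Xi^2\rangle\le\langle\chi\cdot C_{zz}\chi\rangle+\tfrac32B\lambda\max_{z'}\langle\phi_{z'}^2\rangle_\psi+B\mathcal E .$$

These two bounds together give Eq. (16).
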